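\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\bs}{\backslash}
\newcommand{\oto}{\xrightarrow{o}}
\newcommand{\Sseq}{\mathsf S_{\rm seq}}
\newcommand{\Sall}{\mathsf S_{\rm all}}

\title{Sion--Carath\'eodory Extension without Modularity\\
in Net Convergence Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for extending an additive
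measure from a $D$-sublattice of a $\sigma$-complete,
lattice-$\sigma$-continuous pseudo-$D$-lattice to its generated domain.
The measure is not assumed modular, positive or dominated. Its values lie
in a sequentially complete part of a net convergence group, and the only
range principle is closed summation of sequential rows. A uniformly normal
extension exists exactly when the measure is normal and exhaustive on
countable infima of source elements. This generalizes Teixeira's modular
extension theorem, whose extension we recover under weaker range
hypotheses. The exhaustivity condition is automatic for order bounded
normal measures in Dedekind complete weakly $\sigma$-distributive lattice
groups, and for bounded normal measures in Banach spaces without a copy of
$c_0$. An orthomodular counterexample shows that exhaustivity on the source
alone is insufficient in every nonzero range group, and that the
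restriction concerning $c_0$ is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A countably additive measure on an algebra of sets, with values in a
complete Hausdorff Abelian group, extends to the generated
$\sigma$-algebra exactly when it is exhaustive. This is the form that
Carath\'eodory's theorem takes in the work of Sion~\cite{Sion} and, for
Banach spaces, in the Carath\'eodory--Hahn--Kluv\'anek
theorem~\cite[Section~I.5]{DU}. We ask what replaces it when the events
form a pseudo-$D$-lattice, a class that includes orthomodular lattices and
MV-algebras. There additivity no longer implies the modular identity
$f(a\vee b)+f(a\wedge b)=f(a)+f(b)$. The errors made in approximating two
events then give no bound on the error in their join.

Earlier theorems restore some control through a hypothesis on the measure.
Rie\v can~\cite{Riecan} and Vr\'abel~\cite{Vrabel} extend subadditive
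measures on $\sigma$-continuous logics. Avallone, De Simone and
Vitolo~\cite{ADV06,ADV16} and Weber~\cite{Weber} treat exhaustive modular
measures with values in topological groups, and Barbieri~\cite{Barbieri}
studies lattice-group values on $D$-lattices. The strongest results known
to us, and the starting point of this paper, are due to
Teixeira~\cite{T}. The main theorem there,~\cite[Theorem~4.17]{T}, extends
a normal, hereditarily exhaustive, modular measure with values in a net
convergence group. It assumes completeness for all nets, finite-response
reflection $\mathsf F$, closed summation $\Sall$ for arbitrary directed
rows, and uniform closure $\mathsf U$. Nonmodular measures are reached
in~\cite[Theorem~6.5]{T} when their values lie in a suitable cone. The case
with neither modularity nor a cone is left open in~\cite[Section~13]{T}.

Theorem~\ref{thm:main} treats that case. It assumes only sequential
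completeness and the sequential summation principle $\Sseq$. An additive
measure on a $D$-sublattice $A$ then has a uniformly normal extension if
and only if it is normal and \emph{$\delta$-exhaustive}. The latter
condition tests exhaustivity on infima of decreasing sequences in $A$.
Because it is necessary, it holds whenever the conclusion
of~\cite[Theorem~4.17]{T} holds. Corollary~\ref{cor:modular} also verifies
it directly for modular measures, with $\Sseq$ in place of $\Sall$ and with
sequential completeness. Proposition~\ref{prop:sion} recovers Sion's two
nets and the remaining conclusions of that theorem without modularity or
$\mathsf U$. For topological groups the criterion characterizes the
existence of a $\sigma$-additive extension.

For many ranges, boundedness is enough. Corollary~\ref{cor:order} extends
every order bounded normal measure with values in a Dedekind complete
weakly $\sigma$-distributive lattice group. This removes both positivity
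and the countable sup property from~\cite[Corollary~7.3]{T}. We have not
found this statement in the literature even for real-valued signed
measures on orthomodular lattices. In the other direction,
Theorem~\ref{thm:counter} gives a normal, hereditarily exhaustive measure
with no extension, so modularity cannot simply be deleted from the earlier
theorems. Together these results show that a Banach space admits extension
of all bounded, normal, exhaustive measures exactly when it contains no
copy of $c_0$.

We take the convergence framework, the residual calculus and the hierarchy
of order hulls from~\cite{T}. The iteration of Sasaki maps also comes from
that paper, where positivity supplies the necessary estimate. Our
replacement for that estimate is Proposition~\ref{prop:key}. It splits an
element repeatedly and shrinks the pieces until they converge to countable
infima of source elements. The shrinking device is a lattice version of
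Sierpi\'nski's scrapers, as developed for capacities by
Dellacherie~\cite{Dellacherie}.

\section{Net convergence and the range principles}

Throughout, $Y$ is a separated Abelian net convergence group in the sense
of~\cite{OTW} and~\cite[Section~2]{T}. Thus constant nets converge, limits
are unique, and the group operations are jointly continuous. Convergence
passes to quasi-subnets and to the mixture of two nets with the same limit.
A net $(\xi_\gamma)$ is Cauchy if $\xi_\gamma-\xi_{\gamma'}\to0$ on the
product domain. A set is \emph{limit-stable} if it contains the limits of
all its convergent nets, and $[B]$ is the least limit-stable set containing
$B$.

A directed family of nonempty sets $B_\gamma\subseteq Y$ is \emph{null},
written $B_\gamma\Rightarrow0$, if the net $(\gamma,b)\mapsto b$, with
$b\in B_\gamma$ and ordered by $\gamma$, converges to zero. Sums,
differences and unions of two null families are null. If each member of a
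decreasing null family contains a member of a second decreasing family,
the second family is null.

\begin{definition}[Rows and closed summation]
Let $0\in D=-D\subseteq Y$. A \emph{row} is a decreasing null sequence
$(U_k)$ with $0\in U_k\subseteq D$. Given rows $(U_{i,k})_k$ indexed by a
countable set $I$, and $\varphi\in\N^I$, write
\[
 \Sigma_\varphi=\bigcup_{F\subseteq I\text{ finite}}\
 \sum_{i\in F}U_{i,\varphi(i)},\qquad
 Q_\varphi=D\cap[\Sigma_\varphi].
\]
The principle $\Sseq(D)$ says that $Q_\varphi\Rightarrow0$ for every such
family, where $\N^I$ is ordered coordinatewise. The principle $\Sall(D)$
says the same when each row may have an arbitrary directed index set.
\end{definition}

Our standing range data are sets $N,D\subseteq Y$ such that
\begin{equation}\label{eq:standing}
 \begin{gathered}
 0\in N=[N],\qquad N-N\subseteq D=-D,\qquad \Sseq(D),\\
 \text{every Cauchy sequence in $N$ converges.}
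 \end{gathered}
\end{equation}
Three consequences will be used without comment. If $(U_k)$ is a row, so is
$(D\cap[U_k])$. If $q_\varphi\in Q_\varphi$ for every $\varphi$, then
$q_\varphi\to0$. If $\xi_k\to\xi$ in $N$, then the sets
$\{0\}\cup\{\pm(\xi_l-\xi):l\ge k\}$ form a row, which we call the
\emph{error row} of the sequence.

The other two principles of~\cite{T} are not needed for
Theorem~\ref{thm:main}. We use only the following instances of them.

\begin{definition}[Reflection and uniform closure]
Let $(P_\gamma)$ be a decreasing directed family with
$0\in P_\gamma\subseteq D$. At move $j$ of a game, one player names an
index $\gamma_j$, and the other responds with a nonempty finite set
$F_j\subseteq P_{\gamma_j}$. Under $\mathsf F(D)$, the family is null
whenever the first player has a strategy that forces $F_j\Rightarrow0$.

Let $J$ be a nonempty set, let $\beta$ range over a directed set, and let
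$\eta,\xi_n(j),\xi_n^\beta(j)\in N$. Under $\mathsf U(N)$, the conditions
\[
 (\{\xi_n^\beta(j)-\eta:j\in J\})_n\Rightarrow0\ \text{ for each }\beta,
 \qquad
 (\{\xi_n^\beta(j)-\xi_n(j):n\ge1,\ j\in J\})_\beta\Rightarrow0
\]
imply $(\{\xi_n(j)-\eta:j\in J\})_n\Rightarrow0$.
\end{definition}

In a Hausdorff Abelian topological group, stable hulls are closures and all
these principles hold with $D=Y$~\cite[Lemma~7.6]{T}.

\section{Pseudo-\texorpdfstring{$D$}{D}-lattices and scraping}

A \emph{pseudo-effect algebra}~\cite{DV} is a set with an associative
partial addition and constants $0,1$, subject to three further axioms. The
equations $a^-+a=1=a+a^\sim$ have unique solutions $a^-,a^\sim$. Every
defined sum $a+b$ can be written as $d+a$ and as $b+e$. Only $0$ can be
added to $1$, on either side. One puts $a\le b$ if $b=a+c$ for some $c$,
and speaks of a \emph{pseudo-$D$-lattice} when this order is a lattice. For
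$a\le b$, the residuals are determined by $(b\bs a)+a=b=a+(a/b)$. A
\emph{$D$-sublattice} is a sublattice containing $0,1$ and closed under
residuals and defined sums. A sequence $(h_j)$ is \emph{orthogonal} if all
the ordered sums $h_1+\dots+h_j$ exist.

We fix a $\sigma$-complete pseudo-$D$-lattice $L$ which is
lattice-$\sigma$-continuous: $x_n\uparrow x$ implies
$x_n\wedge y\uparrow x\wedge y$. Extrema are computed in $L$, and
$x_n\oto x$ means that $p_n\le x_n\le q_n$ with $p_n\uparrow x$ and
$q_n\downarrow x$. We also fix a $D$-sublattice $A$. The least
$D$-sublattice containing $A$ and closed under countable extrema is
$S=\sigma_L(A)$. The countable infima and countable suprema of elements of
$A$ form the sets $A^\delta$ and $A^\sigma$. The \emph{stages} $E_\alpha$,
$\alpha<\omega_1$, are defined by
\[
 E_0=A,\qquad
 E_{\alpha+1}=\{x:a_n\oto x\text{ for some }a_n\in E_\alpha\},\qquad
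 E_\lambda=\bigcup_{\alpha<\lambda}E_\alpha\quad(\lambda\text{ a limit}).
\]

A map $g$ from a $D$-sublattice to $Y$ is \emph{additive} if it preserves
defined sums. It is \emph{normal} if $g(c_n)\to0$ whenever the $c_n$ belong
to its domain and $c_n\downarrow0$ in $L$. This is called ambient normality
in~\cite{T}. It is \emph{hereditarily exhaustive} if
$(\{g(a):a\le h_j\})_j\Rightarrow0$ for each orthogonal sequence $(h_j)$,
where $a$ and $h_j$ range over its domain. Finally, put
\[
 K(x,y)=x\wedge\bigl((x\vee y)\bs y\bigr),\qquad T(x,y)=K(x,y)/x,
\]
so that $K(x,y)+T(x,y)=x$. For sets these are $x\setminus y$ and $x\cap y$.
In an orthomodular lattice $T(x,\cdot)$ is the Sasaki projection onto $x$.

\begin{lemma}[Source calculus, {\cite[Section~3]{T}}]\label{lem:calc}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] Left and right translations are order isomorphisms between
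intervals. The maps $a\mapsto b\bs a$ and $a\mapsto a/b$ are inverse order
anti-isomorphisms of $[0,b]$. A sum stays defined when its terms are
decreased. For $a\le b\le c$ one has $c\bs a=(c\bs b)+(b\bs a)$ and
$a/c=(a/b)+(b/c)$.
\item[\rm(ii)] The operations $\wedge,\vee,K$ and both complements preserve
sequential order limits jointly. The map $K$ increases in its first
variable and decreases in its second, and $K(x,y)=x\bs y$ for $y\le x$.
\item[\rm(iii)] If $d\le x$, then $K(d,y)\le K(d,T(x,y))$.
\item[\rm(iv)] The stages are $D$-sublattices with union $S$. The sets
$A^\delta$ and $A^\sigma$ are sublattices, and each complement exchanges
them.
\item[\rm(v)] A normal additive map preserves the monotone sequential
limits that lie in its domain. An additive map on $S$ is normal if and only
if it is $\sigma$-additive, and then it is determined by its restriction
to $A$.
\end{enumerate}
\end{lemma}

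In~\cite{T}, (i) is Lemma~3.2; (ii) is Lemma~3.3 with Theorem~3.13; (iii)
is Theorem~3.9, rewritten by Lemma~3.6; (iv) is Proposition~3.14,
Lemma~3.15 and Theorem~3.17; and (v) is Lemma~3.5 with Theorem~3.19.

\begin{definition}[Closing sequences]
A decreasing sequence $(y_i)$ in $L$ is \emph{closing} if there is a
decreasing sequence $(a_i)$ in $A$ with $y_i\le a_i$ and
$\bigwedge_ia_i=\bigwedge_iy_i$. We allow such sequences to begin at any
index.
\end{definition}

\begin{lemma}[Kernels and sums]\label{lem:sums}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] If $e\le T(x,w)$, then $K(e,w)=0$.
\item[\rm(b)] If $y\le K(x,w)$, then $K(y+T(x,w),w)\le y$.
\item[\rm(c)] If $y+d'\le d$, $y\le K(d,w)$ and $t\le K(d',w)$, then
$y+t\le K(d,w)$.
\item[\rm(d)] A defined termwise sum of two closing sequences is closing.
The set $A^\delta$ is closed under defined sums.
\end{enumerate}
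\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calc}(iii), the element in (a) is at most
$K(e,T(x,w))=0$. The element in (b) is at most
$K(y+T(x,w),T(x,w))=y$.

For (c), note that $r\le K(x,w)$ holds exactly when $r\le x$ and $r+w$
exists and is at most $x\vee w$. We have $y+t\le y+d'\le d$. Since $y+d'$
and $y+w$ exist, so does $y+(d'\vee w)$, and
\[
 y+(t+w)\le y+(d'\vee w)=(y+d')\vee(y+w)\le d\vee w .
\]

For (d), put $a\oplus b=K(b^-,a)^\sim$. This everywhere defined operation
preserves $A$, increases in both variables, and preserves sequential order
limits. If $a+b$ exists, then $(b^-\bs a)+a+b=1$, so $a\oplus b=a+b$. Let
$(a_i)$ and $(a_i')$ witness that $y_i\downarrow y$ and
$y_i'\downarrow y'$ are closing. Then $y_i+y_i'\le a_i\oplus a_i'$, and
both sides decrease to $y\oplus y'$. Constant sequences give the last
assertion.
\end{proof}

The next lemma is modelled on the scrapers of~\cite{Dellacherie}. It makes
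a decreasing sequence closing by shrinking each term, and each shrinking
may be taken arbitrarily far along an increasing approximation.

\begin{lemma}[Scraping]\label{lem:scrape}
There are maps $R_k$, $k\ge1$, from the nonempty finite sequences in $S$ to
$S$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $R_k(x_1,\dots,x_n)\uparrow_kx_n$. These elements belong to
every stage containing $x_1,\dots,x_n$, and they equal $x_n$ when all
$x_i\in A$.
\item[\rm(b)] If $y_n=R_{k_n}(x_1,\dots,x_n)$ and $x_{n+1}\le y_n$ for all
$n$, then $(y_n)$ is closing.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank of $u\in S$ is the least $\alpha$ with $u\in E_\alpha$. If it is
$\beta+1$, fix $u^{(l)}\in E_\beta$ with $u^{(l)}\oto u$. If it is zero,
put $u^{(l)}=u$. The elements $p_k(u)=\bigwedge_{l\ge k}u^{(l)}$ increase
to $u$, and their ranks do not exceed that of $u$. Let $H(x)$ be the least
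set containing $x$ and closed under all the maps $u\mapsto u^{(l)}$. It is
countable, and we fix an enumeration $H(x)=\{u_j(x):j\ge1\}$. Fix also a
map $n\mapsto(i(n),j(n))$, with $i(n)\le n$, which takes every value in
$\N^2$ infinitely often. With $u=u_{j(n)}(x_{i(n)})$, define
\[
 R_k(x_1,\dots,x_n)=
 \begin{cases}x_n\wedge p_k(u),&x_n\le u,\\ x_n,&\text{otherwise.}\end{cases}
\]
Lattice-$\sigma$-continuity gives (a).

For (b), let $\mathcal U$ consist of those $u\in\bigcup_nH(x_n)$ that lie
above some $x_n$. Write $(\mathcal U\cap A)\cup\{1\}=\{b_l:l\ge1\}$ and
$y=\bigwedge_lb_l$. We show by induction on rank that $y\le u$ for all
$u\in\mathcal U$. This is clear for rank zero. In general there is an $n$
with $x_n\le u=u_{j(n)}(x_{i(n)})$, because $(x_n)$ decreases. Then
$x_{n+1}\le p_{k_n}(u)$, so $u^{(l)}\in\mathcal U$ for all $l\ge k_n$. The
induction hypothesis gives $y\le p_{k_n}(u)\le u$.

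In particular $y\le x_n$ for all $n$. The elements
$a_n=\bigwedge\{b_l:l\le n,\ x_n\le b_l\}$ belong to $A$ and decrease to
$y$. Since $y\le x_{n+1}\le y_n\le x_n\le a_n$, the sequence $(y_n)$ is
closing.
\end{proof}

\section{Extension without modularity}\label{sec:main}

The range data \eqref{eq:standing} are assumed throughout this section.

\begin{definition}[$\delta$-exhaustivity]
Let $f:A\to N$ be additive. For $s\in L$, let $\Lambda(s)\subseteq N$ be
the set of all existing limits $\lim_kf(a_k)$, where $(a_k)$ decreases in
$A$ and $\bigwedge_ka_k\le s$. We call $f$ \emph{$\delta$-exhaustive} if
\begin{equation}\label{eq:delta}
 \Bigl(\bigcup_{m\ge n}\Lambda(w_n\bs w_m)\Bigr)_n\Rightarrow0
\end{equation}
for every decreasing sequence $(w_n)$ in $S$.
\end{definition}

The sets in \eqref{eq:delta} then form a row. They involve only limits of
the original values along monotone sequences. Under $\mathsf F(D)$ it is
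enough that $\Lambda(h_j)\Rightarrow0$ for orthogonal sequences in
$A^\delta$; see Lemma~\ref{lem:reflect}.

\subsection{Inner approximation and order-null sequences}

\begin{definition}[Tame maps and arrays]
Let $E$ be a stage or $S$. A map $g:E\to N$, not necessarily additive, is
\emph{tame} if
\[
 g(R_k(x_1,\dots,x_n))\longrightarrow g(x_n)\quad(k\to\infty)
\]
for all $x_1,\dots,x_n\in E$, and $(g(y_i))$ converges for every closing
sequence in $E$.

An \emph{array} $v=(v_{m,i})$ in $E$ is a family that decreases in $m$ and
increases in $i$. For tame $g$, let $W_n(v)$ be the set of limits
$\lim_ig(y_i)$ over the closing sequences in $E$ that satisfy
$y_i\le v_{n,i}\bs v_{m,i}$ for some $m\ge n$ and all large $i$.
\end{definition}

\begin{lemma}[Inner approximation]\label{lem:inner}
If $g:E\to N$ is tame and $x\in E$, then
\[
 g(x)\in\bigl[\{\lim_ig(y_i):(y_i)\text{ is closing in }E,\
 y_i\le x\}\bigr].
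\]
\end{lemma}

\begin{proof}
Put $x_\varnothing=x$. For a word $s\in\N^n$, $n\ge0$, define
$x_{s^\frown k}=R_k(x_{s|0},\dots,x_{s|n})$, and attach to $s$ the error
row of $g(x_{s^\frown k})\to g(x_s)$. A selector $\varphi$ for these
countably many rows determines words $s_0=\varnothing$ and
$s_{n+1}=s_n^\frown\varphi(s_n)$. Telescoping gives
$g(x)-g(x_{s_n})\in\Sigma_\varphi$. By Lemma~\ref{lem:scrape} the sequence
$(x_{s_n})$ is closing. Let $\lambda_\varphi\in N$ be the limit of its
values. Then $g(x)-\lambda_\varphi\in Q_\varphi$, so
$\lambda_\varphi\to g(x)$.
\end{proof}

\begin{proposition}[Uniform normality on countable sets]\label{prop:key}
Let $E$ be a stage and let $g:E\to N$ be additive and tame. Suppose that
$g(y_i)\to0$ for every closing sequence $y_i\downarrow0$ in $E$, and that
$W_n(v)\Rightarrow0$ for every array $v$ in $E$. Then
\begin{equation}\label{eq:cun}
 \bigl(\{g(c):c\in C,\ c\le w_n\}\bigr)_n\Rightarrow0
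\end{equation}
for every countable set $C$ with $0\in C\subseteq E$ and every sequence
$w_n\downarrow0$ in $L$.
\end{proposition}

\begin{proof}
Write $C=\{b_l:l\ge1\}$ and define the array
\[
 v_{m,i}=\bigvee\{b_l:l\le i,\ b_l\le w_m\}\le w_m .
\]
Let $E'\subseteq E$ be a countable $D$-sublattice which contains $C$ and is
closed under all the $R_k$. To each integer $m\ge0$ and each tuple
$\mathbf x=(x_1,\dots,x_r)$ in $E'$, attach a copy of the error row of
$g(R_k(\mathbf x))\to g(x_r)$. Let $\Sigma_\varphi$ refer to this countable
family of rows. We shall prove, for all $n$ and $\varphi$, that
\begin{equation}\label{eq:goal}
 c\in C,\quad c\le w_n\quad\Longrightarrow\quad
 g(c)\in[W_n(v)+\Sigma_\varphi].
\end{equation}
This suffices. Indeed, after adjoining the row $(W_n(v))$, the principle
$\Sseq(D)$ makes the sets $D\cap[W_n(v)+\Sigma_\varphi]$ null in
$(n,\varphi)$, and each contains the $n$th set in \eqref{eq:cun}.

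Fix $n,\varphi,c$ as in \eqref{eq:goal}, and abbreviate
$R^m(\mathbf x)=R_{\varphi(m,\mathbf x)}(\mathbf x)$.

\medskip\noindent\emph{One round.}
Given $m\ge1$ and $d\in E'$, put $d_0=d$ and, for $i\ge1$,
\[
 x_i=K(d_{i-1},v_{m,i}),\quad e_i=T(d_{i-1},v_{m,i}),\quad
 y_i=R^m(x_1,\dots,x_i),\quad d_i=y_i+e_i .
\]
Since $y_i\le x_i$ and $x_i+e_i=d_{i-1}$, the last sum exists and
$d_i\le d_{i-1}$. Hence
\begin{equation}\label{eq:round}
 \begin{gathered}
 y_i+e_i\le d,\qquad y_i\le K(d,v_{m,i}),\\
 g(d)=g(y_i)+g(e_i)+\sum_{l\le i}\bigl(g(x_l)-g(y_l)\bigr).
 \end{gathered}
\end{equation}
Lemma~\ref{lem:sums}(b) gives $x_{i+1}\le K(d_i,v_{m,i})\le y_i$. Thus
$(y_i)$ is closing by Lemma~\ref{lem:scrape}, and $(g(y_i))$ converges.
Attach its error row to the pair $(m,d)$. This is a second countable family
of rows, depending on $\varphi$. Denote its selectors by $\psi$ and its
sets by $\Sigma'_\psi$ and $Q'_\psi$.

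\medskip\noindent\emph{Successive rounds.}
Fix $\psi$ and put $c_0=c$. Given $c_{m-1}$, run round $m$ with
$d=c_{m-1}$, and call its elements $y^m_i,e^m_i$. Put
\[
 \lambda_m=\lim_ig(y_i^m),\qquad i_m=\psi(m,c_{m-1}),\qquad
 c_m=R^0(e^1_{i_1},\dots,e^m_{i_m}).
\]
As $e^{m+1}_{i_{m+1}}\le c_m$, the sequence $(c_m)$ is closing. Its infimum
$e$ lies below every $e^m_{i_m}$. By Lemma~\ref{lem:sums}(a),
\[
 K(e,w_m)\le K(e,v_{m,i_m})=0 .
\]
On the other hand $K(e,w_m)\uparrow K(e,0)=e$. Therefore $e=0$ and
$g(c_m)\to0$. Put
\[
 \kappa_q=\sum_{m\le q}g(y^m_{i_m}),\qquad \tau_q=\sum_{m\le q}\lambda_m .
\]
Add the identities \eqref{eq:round} for the first $q$ rounds, stopped at
$i=i_m$. The errors $g(x_l)-g(y_l)$ and $g(e^m_{i_m})-g(c_m)$ belong to
distinct rows of the first family. The differences
$g(y^m_{i_m})-\lambda_m$ belong to distinct rows of the second. Thus
\begin{equation}\label{eq:errors}
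 g(c)-\kappa_q-g(c_q)\in\Sigma_\varphi,\qquad
 \kappa_q-\tau_q\in\Sigma'_\psi .
\end{equation}

\medskip\noindent\emph{The accumulated pieces.}
For $i\ge i_m$ we have
\begin{equation}\label{eq:chain}
 y^m_i+c_m\le y^m_{i_m}+e^m_{i_m}\le c_{m-1}.
\end{equation}
Let $0\le p<q$ and $i\ge\max(i_1,\dots,i_q)$. We claim that
$s_i^{p,q}=y_i^{p+1}+\dots+y_i^q$ exists and that
\begin{equation}\label{eq:pieces}
 s_i^{p,q}+c_q\le c_p,\qquad s_i^{p,q}\le K(c_p,v_{q,i}).
\end{equation}
Both assertions follow by downward induction on $p$. The first uses
\eqref{eq:chain}. The second uses Lemma~\ref{lem:sums}(c), with $d=c_p$ and
$d'=c_{p+1}$, and the inequality
$y_i^{p+1}\le K(c_p,v_{p+1,i})\le K(c_p,v_{q,i})$.

By Lemma~\ref{lem:sums}(d), the sequence $(s_i^{p,q})_i$ is closing. Its
values converge to $\tau_q-\tau_p$; in particular $\tau_q\in N$. Since
$c\le v_{n,i}$ for large $i$, \eqref{eq:pieces} gives
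$s_i^{0,q}\le v_{n,i}\bs v_{q,i}$ for $q\ge n$ and large $i$. Hence
$\tau_q\in W_n(v)$, and \eqref{eq:errors} yields
\begin{equation}\label{eq:member}
 g(c)-(\kappa_q-\tau_q)-g(c_q)\in W_n(v)+\Sigma_\varphi\qquad(q\ge n).
\end{equation}

\medskip\noindent\emph{The two limits.}
Consider the array $v'_{m,i}=c_m$, and let $1\le p<q$. The first inequality
in \eqref{eq:pieces} shows that $\tau_q-\tau_p\in W_p(v')$. By
\eqref{eq:chain}, the element $\kappa_q$ is a value of $g$, and
$\kappa_q-\kappa_p$ is the value of $g$ at an element below $c_p\bs c_q$.
Lemma~\ref{lem:inner} places this value in $D\cap[W_p(v')]$. Thus
$(\tau_q)$ and $(\kappa_q)$ are Cauchy sequences in $N$, and they converge.
The limit $\pi_\psi$ of $\kappa_q-\tau_q$ belongs to $N-N$ and to
$[\Sigma'_\psi]$, hence to $Q'_\psi$. Letting $q\to\infty$ in
\eqref{eq:member} gives
\[
 g(c)-\pi_\psi\in[W_n(v)+\Sigma_\varphi].
\]
The set on the right does not depend on $\psi$, and $\pi_\psi\to0$. This
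proves \eqref{eq:goal}.
\end{proof}

\subsection{Passage through the stages}

The diagonal bound at the end of the next proof is taken
from~\cite[Lemma~6.3]{T}.

\begin{lemma}[The successor stage]\label{lem:succ}
Let $g:E_\alpha\to N$ be additive and satisfy the conclusion of
Proposition~\ref{prop:key}. Then $g$ has a normal additive extension
$g':E_{\alpha+1}\to N$ such that $g(a_k)\to g'(x)$ whenever
$a_k\in E_\alpha$ and $a_k\oto x$.
\end{lemma}

\begin{proof}
Let $p_k\le a_k\le q_k$, with $p_k\uparrow x$ and $q_k\downarrow x$. For
$k,l\ge n$,
\[
 g(a_k)-g(a_l)=g\bigl(a_k\bs(a_k\wedge a_l)\bigr)
              -g\bigl(a_l\bs(a_k\wedge a_l)\bigr),
\]
and both arguments lie below $K(q_n,p_n)\downarrow0$. There are countably
many such arguments, so \eqref{eq:cun} makes $(g(a_k))$ Cauchy. Let $g'(x)$
be its limit. Interleaving two sequences with order limit $x$ shows that
$g'(x)$ is well defined. If $x\le y$ and $b_k\oto y$ with
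$b_k\in E_\alpha$, then $a_k\wedge b_k\oto x$ and
$K(b_k,a_k\wedge b_k)\oto y\bs x$. Taking limits gives
$g'(y)=g'(y\bs x)+g'(x)$, which is additivity.

Let $x_j\downarrow0$ in $E_{\alpha+1}$, and choose $a_{j,k}\in E_\alpha$
with $a_{j,k}\oto x_j$ as $k\to\infty$. Put
\[
 b_{j,k}=\bigwedge_{i\le j}a_{i,k},\qquad
 w_j=\bigwedge_{i\le j}\ \bigvee_{k\ge j}a_{i,k}.
\]
Then $b_{j,k}\oto x_j$, and $b_{j,k}\le w_j$ for $k\ge j$. The $w_j$
decrease, and their infimum lies below each $x_i$, so $w_j\downarrow0$. Let
$(Z_j)$ be the row \eqref{eq:cun} for $C=\{0\}\cup\{b_{j,k}:j,k\ge1\}$.
Then $g'(x_j)\in D\cap[Z_j]$, and $g'(x_j)\to0$.
\end{proof}

\begin{theorem}[Extension without modularity]\label{thm:main}
Let $L$ be a $\sigma$-complete, lattice-$\sigma$-continuous
pseudo-$D$-lattice, let $A$ be a $D$-sublattice, and put $S=\sigma_L(A)$.
Let $Y$ be a separated Abelian net convergence group, and let $N\ni0$ be a
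limit-stable, sequentially complete subset of $Y$. Suppose that
$N-N\subseteq D=-D$ and that $\Sseq(D)$ holds. For an additive map
$f:A\to N$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $f$ is normal and $\delta$-exhaustive.
\item[\rm(b)] $f$ has an additive extension $\bar f:S\to Y$ which is
\emph{uniformly normal}, that is,
\begin{equation}\label{eq:un}
 w_n\in S,\quad w_n\downarrow0\quad\Longrightarrow\quad
 \bigl(\{\bar f(x):x\in S,\ x\le w_n\}\bigr)_n\Rightarrow0 .
\end{equation}
\end{enumerate}
In that case $\bar f$ is the unique $\sigma$-additive extension of $f$ to
$S$. It preserves sequential order limits, is hereditarily exhaustive, and
satisfies $\bar f(x)\in[\Lambda(x)]\subseteq[f(A)]$ for all $x\in S$. If
$f$ is modular, so is $\bar f$.
\end{theorem}

\begin{proof}
Assume (b). Then $\bar f$ is normal and preserves monotone limits. If
$w_n\downarrow w$ in $S$, every element of $\Lambda(w_n\bs w_m)$ therefore
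has the form $\bar f(y)$ with $y\le w_n\bs w$. Since
$w_n\bs w\downarrow0$, condition (a) follows.

Assume (a). We construct additive tame maps $g_\alpha:E_\alpha\to N$, each
extending $f$ and the earlier ones, such that
\begin{equation}\label{eq:invariant}
 \lim_ig_\alpha(y_i)\in\Lambda\Bigl(\bigwedge_iy_i\Bigr)
 \quad\text{for every closing sequence in }E_\alpha .
\end{equation}
We first note two properties of any such map. Lemma~\ref{lem:inner} gives
\begin{equation}\label{eq:regular}
 g_\alpha(x)\in[\Lambda(x)]\qquad(x\in E_\alpha).
\end{equation}
Moreover, Proposition~\ref{prop:key} applies to $g_\alpha$. Its hypothesis
on closing null sequences holds because normality of $f$ gives
$\Lambda(0)=\{0\}$. For an array $v$, put $u_m=\bigvee_iv_{m,i}\in S$. Then
$v_{n,i}\bs v_{m,i}\oto u_n\bs u_m$, so \eqref{eq:invariant} gives
$W_n(v)\subseteq\bigcup_{m\ge n}\Lambda(u_n\bs u_m)\Rightarrow0$. Hence
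$g_\alpha$ satisfies \eqref{eq:cun}, and in particular it is normal.

Suppose now that $w_m\downarrow0$ and $x\le w_n$, with $x$ and all $w_m$ in
$E_\alpha$. The elements $K(x,w_m)$, $m\ge n$, increase to $x$ and lie
below $w_n\bs w_m$. Normality and \eqref{eq:regular} give
\begin{equation}\label{eq:bound}
 g_\alpha(x)\in D\cap\Bigl[\bigcup_{m\ge n}\Lambda(w_n\bs w_m)\Bigr].
\end{equation}
The sets on the right form a row which does not depend on $\alpha$.

Put $g_0=f$. If $(a_k)$ decreases in $A$ and $k\le l$, then
$f(a_k)-f(a_l)\in\Lambda(a_k\bs a_l)$. Thus $(f(a_k))$ is Cauchy by
\eqref{eq:delta}, and it converges. With Lemma~\ref{lem:scrape}(a), this
proves tameness and \eqref{eq:invariant}.

Given $g_\alpha$, let $g_{\alpha+1}$ be the normal extension from
Lemma~\ref{lem:succ}. It preserves monotone limits in $E_{\alpha+1}$, which
contains $A^\delta$. It is therefore tame. If $(a_i)$ witnesses that
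$y_i\downarrow y$ is closing, then
$\lim_ig_{\alpha+1}(y_i)=g_{\alpha+1}(y)=\lim_if(a_i)$, which is
\eqref{eq:invariant}.

At a countable limit $\lambda$, let $g_\lambda$ be the union of the earlier
maps. It is additive. The first tameness condition concerns elements of a
single earlier stage, so it holds. Let $y_n\downarrow y$ be closing in
$E_\lambda$, with witness $(a_n)$. The elements $w_n=a_n\bs y$ belong to
$E_1$ and decrease to zero, and $a_n\bs y_n\le w_n$. For each $n$, apply
\eqref{eq:bound} in a stage $E_\alpha$, $1\le\alpha<\lambda$, that contains
$y_n$. It follows that $g_\lambda(a_n\bs y_n)\to0$. Hence
$g_\lambda(y_n)\to\lim_nf(a_n)\in\Lambda(y)$. This completes the
construction.

Let $\bar f$ be the union of the $g_\alpha$. Every countable subset of $S$
lies in one stage. Thus \eqref{eq:bound} proves \eqref{eq:un},
Lemma~\ref{lem:succ} proves preservation of sequential order limits, and
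\eqref{eq:regular} proves the assertion about values. Countable additivity
and uniqueness follow from Lemma~\ref{lem:calc}(v). If an orthogonal
sequence $(h_j)$ has partial sums $s_j\uparrow s$, then
$h_{j+1}\le s_j/s\downarrow0$, so \eqref{eq:un} gives hereditary
exhaustivity. Finally, the modular identity passes from each stage to the
next by order continuity of $\bar f$ and of the lattice operations.
\end{proof}

\subsection{Reflection and the double process}

The following strategy is the one used in~\cite[Lemma~4.4]{T}. It does not
depend on modularity.

\begin{lemma}[From orthogonal sequences to tails]\label{lem:reflect}
Assume $\mathsf F(D)$. Let $\mathcal C\subseteq L$ contain $0$ and be
closed under finite joins. Let $\Phi(h)$, $h\in\mathcal C$, be subsets of
$D$ that contain zero and increase with $h$. Suppose that
$\Phi(h_j)\Rightarrow0$ for every orthogonal sequence in $\mathcal C$.
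Then, for every decreasing net $(w_\gamma)$ in $L$, the sets
\[
 P_\gamma=\bigcup\{\Phi(h):h\in\mathcal C,\
 h\le w_\gamma\bs w_{\gamma'}\text{ for some }\gamma'\ge\gamma\}
\]
form a null family. In particular, $f$ is $\delta$-exhaustive if
$\Lambda(h_j)\Rightarrow0$ for every orthogonal sequence in $A^\delta$.
\end{lemma}

\begin{proof}
After a finite response $F_j\subseteq P_{\gamma_j}$, the first player takes
an upper bound $\gamma_{j+1}$ of the finitely many witnessing indices. The
join $h_j$ of the witnessing elements satisfies $F_j\subseteq\Phi(h_j)$ and
$h_j\le w_{\gamma_j}\bs w_{\gamma_{j+1}}$. By Lemma~\ref{lem:calc}(i) the
sequence $(h_j)$ is orthogonal, so $F_j\Rightarrow0$. For the last
assertion take $\mathcal C=A^\delta$ and $\Phi=\Lambda$.
\end{proof}

\begin{proposition}[Sion's nets]\label{prop:sion}
Let $f$ satisfy the equivalent conditions of Theorem~\ref{thm:main}.
Suppose also that $\mathsf F(D)$ and $\Sall(D)$ hold and that every Cauchy
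net in $N$ converges. Then \eqref{eq:un} holds for all $w_n\downarrow0$ in
$L$, and $\bar f$ converges along every monotone net in $S$. The limits
\[
 f_*(x)=\lim_{a\in A,\ a\le x}f(a),\qquad
 \mu(x)=\lim_{u\in A^\sigma,\ x\le u}f_*(u),
\]
directed upwards and downwards respectively, exist for all $x\in L$. One
has $f_*=\bar f$ on $A^\sigma$ and $\mu=\bar f$ on $S$. More generally,
\[
 \bar f(z\vee x)=\lim_{u\in A^\sigma,\ x\le u}\bar f(z\vee u)
 \qquad(x,z\in S).
\]
\end{proposition}

\begin{proof}
For the first assertion, let the first player name $j$ at move $j$. All the
responses in a play come from a countable subset of one stage, so
\eqref{eq:cun} makes them null. Next apply Lemma~\ref{lem:reflect} with
$\mathcal C=S$ and $\Phi(h)=\{\bar f(x):x\le h\}$. For a decreasing net in
$S$, the differences of values beyond $\gamma$ lie in $P_\gamma-P_\gamma$.
The value net is therefore Cauchy and converges. Complementation treats
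increasing nets.

To identify the limits, suppose that $\xi_\gamma\to\xi$ in $N$ and that
$\eta\in N$ belongs to the stable hull of every tail of this net. Then
$\eta-\xi\in D\cap[\{0\}\cup\{\xi_{\gamma'}-\xi:\gamma'\ge\gamma\}]$ for
all $\gamma$. These sets are null by $\Sall(D)$, so $\eta=\xi$.

If $a_k\uparrow u$ and $a\le u$, with $a,a_k\in A$, then
$f(a\vee a_k)\to\bar f(u)$. The preceding paragraph gives
$f_*(u)=\bar f(u)$, and so $\mu(x)$ exists for every $x$. Now let
$x,z\in S$ and $x\le u_0\in A^\sigma$. The map
$t\mapsto\bar f(z\vee(u_0\wedge t^\sim))$ preserves sequential order limits
on $S$, so it is tame. Apply Lemma~\ref{lem:inner} to it at the point
$x^-$. A closing sequence below $x^-$ has infimum $y\in A^\delta$, and
$u=u_0\wedge y^\sim$ belongs to $A^\sigma$ and lies between $x$ and $u_0$.
Thus $\bar f(z\vee x)$ belongs to the stable hull of every tail of the net
$(\bar f(z\vee u))$, and is its limit. Taking $z=0$ gives $\mu=\bar f$ on
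$S$.
\end{proof}

\section{Explicit extension corollaries}

\begin{corollary}[Topological groups]\label{cor:top}
Let $Y$ be a Hausdorff Abelian topological group, and let $f:A\to Y$ be
additive with $\overline{f(A)}$ sequentially complete. Then $f$ has a
$\sigma$-additive extension to $S$ if and only if $f$ is normal and
$\lambda_j\to0$ whenever $(h_j)$ is orthogonal in $A^\delta$ and
$\lambda_j\in\Lambda(h_j)$.
\end{corollary}

\begin{proof}
If $\bar f$ is such an extension, then $\lambda_j=\bar f(y_j)$ with
$y_j\le h_j$. The $y_j$ are orthogonal, so $\sum_j\lambda_j$ converges.
Conversely, in a topological group the stated condition means
$\Lambda(h_j)\Rightarrow0$. Apply Lemma~\ref{lem:reflect} and
Theorem~\ref{thm:main} with $N=\overline{f(A)}$ and $D=Y$.
\end{proof}

\begin{corollary}[Modular measures]\label{cor:modular}
Assume \eqref{eq:standing}, $\mathsf F(D)$ and $\mathsf U(N)$. Every
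normal, hereditarily exhaustive, modular additive map $f:A\to N$ is
$\delta$-exhaustive, and so has the extension of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Write $V(s)=\{f(a):a\in A,\ a\le s\}$ and, for $a\le b$ in $A$,
\[
 I(a,b)=\{f(t)-f(s):s,t\in A,\ a\le s\le t\le b\}=V(b\bs a).
\]
We use the following algebraic relations from~\cite[Lemma~4.1]{T}, in which
the joins are finite and, in the last one, $b\le c$:
\[
 I(a\wedge c,b\wedge c)\subseteq I(a,b),\quad
 I\Bigl(\bigvee_ia_i,\bigvee_ib_i\Bigr)\subseteq\sum_iI(a_i,b_i),\quad
 I(b/c,a/c)=I(a,b).
\]
For a decreasing sequence $(c_k)$ in $A$, Lemma~\ref{lem:reflect} with
$\mathcal C=A$ and $\Phi=V$ shows that
$U_k=\bigcup_{l\ge k}I(c_l,c_k)$ is a row. In particular $(f(c_k))$
converges. Suppose that $a_k,b_k\in A$ both decrease to $y$, and take
$c_k=a_k\vee b_k$. For $l\ge k$ we have $c_l\le a_k\vee b_l\le c_k$, and
$a_k\vee b_l\downarrow_la_k$. Hence $f(c_k)-f(a_k)\in D\cap[U_k]$, and the
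same holds for $b_k$. Thus $f_\delta(y)=\lim_kf(a_k)$ is well defined on
$A^\delta$, and $\Lambda(s)=\{f_\delta(y):y\in A^\delta,\ y\le s\}$.

Let $(x_j)$ increase in $A^\delta$. Choose $c_{j,k}\downarrow_kx_j$ in $A$
and take the row just described for each $j$. For a selector $\varphi$ put
\[
 t_j=\bigvee_{i\le j}c_{i,\varphi(i)},\qquad
 b_{j,l}=\bigvee_{i\le j}c_{i,l},\qquad x_0=t_0=b_{0,l}=0 .
\]
Then $(t_j)$ increases, $b_{j,l}\downarrow_lx_j$, and
\begin{equation}\label{eq:modular}
 b_{j,l}\le t_j,\qquad I(b_{j,l},t_j)\subseteq\Sigma_\varphi
 \qquad\text{for all large }l .
\end{equation}
We apply this construction twice.

First suppose that $x_j\uparrow1$. For each $\varphi$ we have
$f(t_j)\to f(1)$, and $f(t_j)-f_\delta(x_j)\in Q_\varphi$ for all $j$.
Therefore $\mathsf U(N)$ gives $f_\delta(x_j)\to f(1)$. More generally, let
$z_j\uparrow y$ with $z_j,y\in A^\delta$, and let $a_j\downarrow y$ in $A$.
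The elements $x_j=a_j^-+z_j\in A^\delta$ increase to $1$. Representing
$z_j$ by a sequence below $a_j$ shows that
$f_\delta(x_j)=f(1)-f(a_j)+f_\delta(z_j)$. Consequently
\begin{equation}\label{eq:below}
 f_\delta(z_j)\longrightarrow f_\delta(y).
\end{equation}

Next let $(h_j)$ be orthogonal in $A^\delta$, and take
$x_j=h_1+\dots+h_j$. The elements $d_j^\varphi=t_{j-1}/t_j$ form an
orthogonal sequence in $A$. Fix $j$ and $y\in A^\delta$ with $y\le h_j$.
For large $l$, the elements $u_l=b_{j-1,l}/t_j$ lie above $d_j^\varphi$ and
increase to $x_{j-1}/t_j\ge y$. By \eqref{eq:modular},
\[
 f(a\wedge u_l)-f(a\wedge d_j^\varphi)\in I(d_j^\varphi,u_l)
 =I(b_{j-1,l},t_{j-1})\subseteq\Sigma_\varphi\qquad(a\in A).
\]
Let $a$ decrease to $y$ along a sequence, and then let $l\to\infty$ using
\eqref{eq:below}. This gives
\[
 f_\delta(y)-f_\delta(y\wedge d_j^\varphi)\in Q_\varphi
\]
for all such $j$ and $y$. For fixed $\varphi$, the second value belongs to
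$D\cap[\bigcup_{i\ge j}V(d_i^\varphi)]$, and these sets form a row by
hereditary exhaustivity. Apply $\mathsf U(N)$ with $J=A^\delta$, $\eta=0$,
$\xi_j(y)=f_\delta(y\wedge h_j)$ and
$\xi_j^\varphi(y)=f_\delta(y\wedge h_j\wedge d_j^\varphi)$. It gives
$\Lambda(h_j)\Rightarrow0$, and Lemma~\ref{lem:reflect} completes the
proof.
\end{proof}

Corollary~\ref{cor:modular} and Proposition~\ref{prop:sion}, with
$N=[f(A)]$, recover~\cite[Theorem~4.17]{T}. We now turn to ranges in which
no exhaustivity assumption is needed.

\begin{definition}[Bounded tails]
We write $\mathsf{BT}(N)$ for the following property. Whenever sets
$0\in P_{n,m}\subseteq N$, $n\le m$, satisfy
$P_{n,m}+P_{m,l}\subseteq P_{n,l}$, one has
$(\bigcup_{m\ge n}P_{n,m})_n\Rightarrow0$.
\end{definition}

\begin{theorem}[Automatic exhaustivity]\label{thm:bounded}
Assume \eqref{eq:standing} and $\mathsf{BT}(N)$. Every normal additive map
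$f:A\to N$ is $\delta$-exhaustive, and so has the extension of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We use $\mathsf{BT}(N)$ three times. For a decreasing sequence $(a_n)$ in
$A$, take $P_{n,m}=\{f(a):a\in A,\ a\le a_n\bs a_m\}$. It follows that
$(f(a_n))$ is Cauchy, so $f$ is tame on $A$.

For an array $v$ in $A$, let $P_{n,m}$ consist of the limits of $f$ along
decreasing sequences in $A$ with $y_i\le v_{n,i}\bs v_{m,i}$ for large $i$.
Termwise addition gives $P_{n,m}+P_{m,l}\subseteq P_{n,l}$. Hence
$W_n(v)\Rightarrow0$. Proposition~\ref{prop:key} and Lemma~\ref{lem:succ}
now give a normal additive extension $g:E_1\to N$.

Finally, $\Lambda(s)=\{g(y):y\in A^\delta,\ y\le s\}$. Since $g$ is
additive and $A^\delta$ is closed under defined sums, the property applies
to $P_{n,m}=\Lambda(w_n\bs w_m)$. This is \eqref{eq:delta}.
\end{proof}

A Dedekind complete Abelian lattice group is \emph{weakly
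$\sigma$-distributive} if
$\inf_{\varphi\in\N^\N}\sup_ia_{i,\varphi(i)}=0$ for every order bounded
family with $a_{i,k}\downarrow_k0$.

\begin{corollary}[Order bounded measures]\label{cor:order}
Let $G$ be a Dedekind complete weakly $\sigma$-distributive Abelian lattice
group with order convergence. Every order bounded normal additive map
$f:A\to G$ has a unique $\sigma$-additive extension to $S$. The extension
is uniformly normal and takes values in every order interval containing
$f(A)$.
\end{corollary}

\begin{proof}
Let $|f|\le h$, $N=[-h,h]$ and $D=[-2h,2h]$. Order intervals are
limit-stable and complete, and weak $\sigma$-distributivity gives
$\Sseq(D)$~\cite[Section~10, Theorems~10.4 and~10.9]{T}. To verify
$\mathsf{BT}(N)$, put $b_{n,m}=\sup P_{n,m}\in[0,h]$. Then
$b_{1,n}+b_{n,m}\le b_{1,m}$, so $b_{1,n}$ increases to some $b\le h$. All
elements of $\bigcup_mP_{n,m}$ are at most $b-b_{1,n}\downarrow0$. The same
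argument applies to the sets $-P_{n,m}$. Theorem~\ref{thm:bounded} gives
the result.
\end{proof}

By Wright's theorem~\cite{Wright}, weak $\sigma$-distributivity cannot be
omitted for vector lattices, even for positive measures on algebras of
sets.

\begin{corollary}[Banach spaces]\label{cor:banach}
Let $X$ be a Banach space and let $f:A\to X$ be bounded, normal and
additive. If $X$ contains no isomorphic copy of $c_0$, or if $f(A)$ is
relatively weakly compact, then $f$ has a unique $\sigma$-additive
extension to $S$.
\end{corollary}

\begin{proof}
Take $N=\overline{f(A)}$ and $D=X$. If $\mathsf{BT}(N)$ fails, there are
$\varepsilon>0$, indices $n_1\le m_1<n_2\le m_2<\cdots$ and
$\xi_j\in P_{n_j,m_j}$ with $\|\xi_j\|\ge\varepsilon$. All finite sums of
distinct $\xi_j$ lie in $N$, so $\sum_j|x^*(\xi_j)|<\infty$ for each
$x^*\in X^*$. In a space without $c_0$ such a series converges in norm, by
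the Bessaga--Pe\l czy\'nski theorem~\cite{BP}. If $N$ is relatively weakly
compact, every subseries converges weakly, and the Orlicz--Pettis
theorem~\cite[Section~I.4]{DU} gives norm convergence. Both conclusions
contradict $\|\xi_j\|\ge\varepsilon$. Apply Theorem~\ref{thm:bounded}.
\end{proof}

\section{An exhaustive measure without an extension}

An orthomodular lattice is a pseudo-$D$-lattice when $a+b=a\vee b$ is
defined for $a\le b'$. We show that, already for these lattices,
exhaustivity on $A^\delta$ cannot be replaced by exhaustivity on $A$.

\begin{theorem}[Failure of the classical criterion]\label{thm:counter}
There are a complete, lattice-$\sigma$-continuous orthomodular lattice $L$
and a countable subortholattice $A$ with the following property. For every
nonzero separated Abelian net convergence group $Y$, some normal,
hereditarily exhaustive additive map $f:A\to Y$ has no $\sigma$-additive
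extension to $\sigma_L(A)$. For $Y=c_0$ the map can be chosen bounded.
\end{theorem}

\begin{proof}
Let $L_0$ be a finite orthomodular lattice with $0\ne1$. Given
$L_0,\dots,L_{n-1}$, put
\[
 L_n=(L_0\times\dots\times L_{n-1})\cup\{p_n,p_n'\},
\]
where the two new elements are orthocomplements of each other and are
comparable only with $0$ and $1$. This horizontal sum is a finite
orthomodular lattice, and the product is a subortholattice of it. Let
$L=\prod_{n\ge0}L_n$. It is complete, and it is lattice-$\sigma$-continuous
because monotone sequences are eventually constant in each coordinate. The
set
\[
 A=\{x\in L:x_n=(x_0,\dots,x_{n-1})\text{ for all large }n\}
\]
is a countable subortholattice.

For $n\ge1$, define $\epsilon_n:L_n\to\mathbb Z$ by $\epsilon_n(p_n)=1$,
$\epsilon_n(p_n')=-1$, and $\epsilon_n=0$ elsewhere. It is additive, since
the only sum of nonzero terms involving a new element is $p_n+p_n'=1$. For
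a sequence $(\xi_n)$ in $Y$, put
\begin{equation}\label{eq:example}
 f(x)=\sum_{n\ge1}\epsilon_n(x_n)\,\xi_n\qquad(x\in A).
\end{equation}
Each sum is finite, and $f$ is additive.

Let $a\in A$ with $a\ne1$. For all large $n$, the coordinate
$a_n=(a_0,\dots,a_{n-1})$ differs from $1$ and so lies above neither $p_n$
nor $p_n'$. On the elements below $a$, the sum \eqref{eq:example} thus
involves only a fixed finite set of coordinates. Now let $(h_j)$ be a
sequence in $A$ which is orthogonal or decreases to zero. In either case a
tail of it lies below some $a\ne1$ in $A$, and each coordinate of $h_j$ is
eventually zero. Hence $f$ vanishes below $h_j$ for all large $j$. This
proves normality and hereditary exhaustivity.

Let $y^j\in L$ have $p_j$ in coordinate $j$ and zero elsewhere. For
$k\ge j$, let $a^{j,k}\in A$ agree with $y^j$ in the coordinates $n\le k$
and satisfy $x_n=(x_0,\dots,x_{n-1})$ for $n>k$. Induction on the
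coordinate shows that $a^{j,k+1}\le a^{j,k}$. Thus
$a^{j,k}\downarrow_ky^j$, while $f(a^{j,k})=\xi_j$. A $\sigma$-additive
extension must therefore take the value $\xi_j$ at $y^j$. The $y^j$ are
orthogonal, so $\sum_j\xi_j$ must converge. A constant nonzero sequence
$(\xi_j)$ gives the first assertion. The unit vectors of $c_0$ give the
second, with $\|f\|\le1$.
\end{proof}

\begin{corollary}[The Banach spaces that admit extension]
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $X$ contains no isomorphic copy of $c_0$.
\item[\rm(b)] For all $L$ and $A$ as in Theorem~\ref{thm:main}, every
bounded normal additive map $A\to X$ has a $\sigma$-additive extension to
$\sigma_L(A)$.
\item[\rm(c)] Statement {\rm(b)} holds for orthomodular $L$ and
hereditarily exhaustive maps.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:banach} shows that (a) implies (b), and (b) contains
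(c). If (a) fails, take $(\xi_n)$ in \eqref{eq:example} equivalent to the
unit vector basis of $c_0$.
\end{proof}

\begin{remark}[A measure with no positive control]
Take for $L_0$ Greechie's finite orthomodular lattice without
states~\cite{Greechie}, and take $\xi_n=2^{-n}\in\mathbb R$. The map
\eqref{eq:example} is bounded and normal, so Corollary~\ref{cor:banach}
extends it. The lattice $A$ contains a copy of $L_0$ with the same unit,
and hence carries no nonzero positive real measure. Nor is $f$ modular. Let
$q\in L_0\setminus\{0,1\}$, and continue $(0,p_1)$ and $(0,q)$ by the
recursion to elements $a,b\in A$. Then $f(a)=1/2$, while $f$ vanishes at
$b$, $a\vee b$ and $a\wedge b$.
\end{remark}

\section{Scope of the extension results}

Under sequential completeness and $\Sseq$, Theorem~\ref{thm:main}
characterizes the measures with a uniformly normal extension. For
topological groups these are all the measures with a $\sigma$-additive
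extension. For a general convergence we do not claim that every
$\sigma$-additive extension is uniformly normal.

The principles $\mathsf F$ and $\mathsf U$ play no part in the
construction. We use them in Corollary~\ref{cor:modular} to pass from
exhaustivity on $A$ to $\delta$-exhaustivity, and we do not know whether
they can be omitted there. The identification with Sion's uncountable nets
still uses $\mathsf F$, $\Sall$ and completeness for nets. All our
conclusions concern the generated domain. The larger regulated Boolean
domains of~\cite{T}, and the abstract cone conditions of its lifting
theorem, are not treated here.

\end{document}
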